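\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title{Counting subgroups $\PSL_2(p)$ by characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Subgroups $\PSL_2(p)$ and $\PGL_2(p)$ have been among the hardest cases of the
maximal subgroup problem. We show that in any finite group whose order is
divisible by the prime $p\ge5$ exactly once, they are counted by a non-negative
integer solution of a linear system read from the character table. We also
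give a character formula for their number. The proof uses covers of the
projective line in characteristic $p$, and is independent of the classification
of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}
The subgroups $A_5$ of a finite group can be counted from its character table,
because $A_5$ is the $(2,3,5)$ triangle group. Much of the work on maximal
subgroups of simple groups rests on this fact. The other simple groups are not
triangle groups, and a structure constant counts them together with
whatever else the same kind of triple may generate. In the Monster $\MM$ this
difficulty could sometimes be overcome by accounting for the structure
constant with known subgroups, as in Norton's work \cite{Norton}, or by forcing
a non-trivial centralizer, as in Wilson's treatment of $\PSU_3(8)$
\cite{Wilson}. But computation in $\MM$ itself was used to decide whether it
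contains
\begin{itemize}
\item $\PGL_2(19)$, $\PGL_2(29)$, $\PSL_2(41)$, $\PSL_2(59)$, $\PSL_2(71)$.
\end{itemize}
The maximal subgroups of $\MM$ are now classified \cite{DLP,DLPP}, but in two of
these five cases the first published answer was wrong. The subgroup
$\PSL_2(41)$ exists \cite{NW}, while $\PSL_2(59)$, announced in \cite{HW}, does
not \cite{DLPP}.

In this paper we give a character-theoretic method for all problems of this
kind. Let $p\ge5$ be prime, and let $G$ be a finite group with a Sylow
$p$-subgroup $P$ of order $p$. Take one of the following:
\begin{itemize}
\item $L=\PSL_2(p)$, with $r=(p-1)/2$ and $s=(p+1)/2$;
\item $L=\PGL_2(p)$, with $r=p-1$ and $s=p+1$.
\end{itemize}
A copy of $L$ containing $P$ contains a Frobenius group
$B=P{:}\langle\theta\rangle$ of order $pr$. We fix such a subgroup $B$ of $G$, and
write $n(B)$ for the number of subgroups of $G$ which contain $B$ and are
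isomorphic to $L$. The symbol $\sum_{(g)}$ denotes a sum over the $p$-regular
classes of $G$, and $o(g)$ is the order of $g$.

\begin{theorem}\label{linear}
There is a function $\nu$ from the $p$-regular classes of $G$ to the
non-negative integers such that
\begin{enumerate}
\item[(i)] $\nu(\theta)=1$, and $\nu(g)=0$ on every other class with $o(g)<s$;
\item[(ii)] $\sum_{(g)}\nu(g)\chi(g)=0$ for every irreducible character $\chi$ of
degree divisible by $p$;
\item[(iii)] $n(B)$ is the sum of $\nu(g)$ over the classes with $o(g)=s$.
\end{enumerate}
\end{theorem}

The remaining characters give a closed formula. We state it here for the case
$C_G(P)=P$, and in general in Theorem~\ref{general}. Put $m=|N_G(P):C_G(P)|$, so
that $m=r$ or $2r$. When $C_G(P)=P$, the principal $p$-block consists of
characters $\chi_1,\dots,\chi_m$, with values $\eps_i=\pm1$ on elements of order
$p$, and $(p-1)/m$ exceptional characters, whose sum has value $\eps_0=\pm1$.
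Let $\chi_0$ be an exceptional character. (If $m=p-1$, any one character of the
block may be called exceptional.)

\begin{theorem}\label{closed}
Suppose that $C_G(P)=P$. There is a function $\nu_1$, satisfying
Theorem~\ref{linear} for the Frobenius group $N_G(P)$, for which the algebraic
integers
$$u_i=\eps_i\sum_{(g)}\nu_1(g)\overline{\chi_i(g)}\quad(1\le i\le m),\qquad
u_0=-\frac{p-1}{m}(u_1+\dots+u_m)$$
satisfy
\begin{equation}\label{count}
n(B)=\sum_{(g),\ o(g)=s}\frac1{|C_G(g)|}\sum_{i=0}^m\eps_i\,u_i^{m/r}\chi_i(g)
\end{equation}
and
\begin{equation}\label{degrees}
\eps_i\chi_i(1)\prod_{j\ne i}(u_i-u_j)=|G|/p\qquad(0\le i\le m).
\end{equation}
Up to translation, the equations \eqref{degrees} have only finitely many complex
solutions.
\end{theorem}

We do not assert that these conditions determine $n(B)$ in every group. They do
so easily in the examples of the next section. The theorems apply to all five
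of the Monster cases above, but we have not solved the resulting systems.

The geometric input is Raynaud's theory of reduction of covers \cite{Raynaud},
as developed by Wewers \cite{Wewers} and Obus \cite{Obus}. In particular, the
exchange of tails in Section~\ref{exchange} is a counting version of Raynaud's
auxiliary cover. The closest earlier work is that of Bouw and Wewers \cite{BW}
for $\mathrm{SL}_2(p)$, and of Bouw and Osserman \cite{BO} for covers of degree
$p$, who use tails to count covers with good and bad reduction. The quotient of
the projective line by $\PGL_2(p)$ is a classical two-point cover, studied for
example in \cite{Gross}. Equation \eqref{degrees}, which serves here as a
constraint on the count, has the form of the degree formula of Brou\'e and Malle
\cite{BM} for groups of Lie type. Group-theoretic notation and character values
are taken from \cite{Atlas}.

\section{Three examples}
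If $B=N_G(P)$, then by Sylow's theorem $n(B)$ is the number of conjugacy
classes of subgroups $L$. We write $\nu_{(n)}$ for the sum of $\nu$ over the
classes of elements of order $n$.

First take $G=\mathrm M_{24}$ and $B=23{:}11$. By (i), only the following classes
matter.
$$\begin{array}{r|rrrrrr}
&11A&12A&12B&14AB&15AB&21AB\\ \hline
23&1&-1&-1&0&0&-1\\
483&-1&0&0&0&1&0\\
1771&0&0&-1&0&1&0
\end{array}$$
The second row gives $\nu_{(15)}=1$, the third gives $\nu(12B)=1$, and then the
first gives $\nu(12A)=0$. Hence there is exactly one class of $\PSL_2(23)$.

Next take $G=\mathrm J_3$ and $B=19{:}9$. Here the columns are labelled by element
orders.
$$\begin{array}{r|rrrrr}
&9&10&12&15&17\\ \hline
1615&1&0&-1&0&0\\
1140&0&0&-1&0&1\\
2432&-1&0&0&-1&1\\
323a+323b&-2&1&0&1&0
\end{array}$$
The rows give in turn $\nu_{(12)}=1$, $\nu_{(17)}=1$, $\nu_{(15)}=0$ and
$\nu_{(10)}=2$. Hence there are exactly two classes of $\PSL_2(19)$.

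Finally take $G=\mathrm J_1$ and $B=11{:}5$, of index $2$ in $N_G(P)$.
$$\begin{array}{r|rrrr}
&6&10&15&19\\ \hline
209&1&1&-1&0\\
77a&-1&0&-1&1\\ \hline
1&1&1&1&1\\
76a&1&-1&1&0\\
76b&-1&1&1&0\\
133a&-1&0&1&0
\end{array}$$
The first two rows show that $\nu_1$ has total $1$ on each of the orders $10$,
$15$ and $19$. The last four rows are the characters in the principal block which
do not vanish on $6A$. Their signs are $+,-,-,+$, so the corresponding $u_i$ are
$3,0,-2,1$. Formula \eqref{count} gives $n(B)=(9-0+4-1)/6=2$. Thus $11{:}5$ lies in
exactly two subgroups $\PSL_2(11)$.

All three answers agree with \cite{Atlas}.

\section{Strategy for counting}
In characteristic $p$ the group $L$ acts on the projective line, and the quotient
map has just two branch points, one wild and one tame. We call a Galois cover
with such branching a tail. The Riemann--Hurwitz formula shows that a tail with
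the same ramification as this one has genus $0$, and therefore has group $L$. This
takes the place of the presentation of $A_5$.

It remains to count tails, for which Frobenius's formula is not directly
available. However, a structure constant counts covers in characteristic $0$, and
such a cover breaks up modulo $p$ into tails, joined by an inseparable part. We show
that the tails can be exchanged independently. Certain combinations of structure
constants therefore vanish, and others can be evaluated in $N_G(P)$. Comparison
with Frobenius's formula then gives the theorems.

From now on we write $P=\langle t\rangle$, $N=N_G(P)$ and $C=C_G(P)=P\times C_0$,
so that $N/C$ is cyclic of order $m\ge2$. Let $k=\overline{\FF}_p$. For $p\nmid n$
choose primitive $n$th roots of unity $\zeta_n\in k$, with
$\zeta_{nl}^l=\zeta_n$. Then $\zeta_m\in\FF_p$, and the cosets of $C$ in $N$ are
$$N_h=\{\theta\in N:\theta^{-1}t\theta=t^{\zeta_m^h}\}\qquad(0\le h<m).$$
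Until Section~\ref{proofs}, $\theta$ denotes an arbitrary element of $N$. If
$\theta\notin C$, then $\theta$ is $p$-regular, and all elements of $P\theta$ are
conjugate under $P$.

\section{The blocks of defect one}
We recall Brauer's description of the $p$-blocks of $G$ of positive defect; see
\cite{Brauer} or \cite[Chapter VII]{Feit}. They correspond to the $N$-orbits of
irreducible characters of $C_0$. For such a block $b$, let $\psi$ be a character in
the orbit, let $d=d_b$ be the length of the orbit, and put $e=e_b=m/d$.

Since $N/C$ is cyclic, $N/P$ has exactly $e$ irreducible characters over $\psi$.
Each restricts to $C_0$ as the sum of the orbit, and they differ from one another
by linear characters of $N/C$. Choose one of them, $\Psi=\Psi_b$.

The block $b$ consists of characters $\chi_1,\dots,\chi_e$ and $(p-1)/e$
exceptional characters. The latter agree on $p$-regular elements, and we let
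$\chi_0$ be one of them. There are signs $\eps_0,\dots,\eps_e$ with the following
properties.
\begin{itemize}
\item[(B1)] On $p$-regular elements, $\sum_{i=0}^e\eps_i\chi_i=0$. These relations,
one for each $b$, span all linear relations on $p$-regular elements between the
characters $\chi_i$ of the various blocks.
\item[(B2)] On $p$-singular elements of $C$ we have $\chi_i=\eps_i\Psi$ for
$i\ge1$, and the sum of the exceptional characters is $\eps_0\Psi$.
\end{itemize}

Let $R$ be the space of class functions on $G$ which vanish on $p$-singular
elements. We regard $\CC^{e+1}$ as a ring with coordinatewise multiplication. For
$a\in R$ and $\alpha\in\CC^{e+1}$ put
$$\omega_b(a)=\Bigl(\frac1{\chi_i(1)}\sum_{g\in G}a(g)\chi_i(g)\Bigr)_{0\le i\le e},
\qquad \tr_b(\alpha)=\sum_{i=0}^e\eps_i\chi_i(1)\alpha_i.$$
By (B1), the maps $\omega_b$ together send $R$ onto $\bigoplus_b\ker\tr_b$, and
$\ker\tr_b$ contains the constant vectors. For a class function $f$ on $N$ put
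$$\Lambda_b(f)=\frac1{\Psi(1)}\sum_{\theta\in N}f(\theta)\Psi(\theta).$$
Let $w_b$ be the class function on $G$ which is $\eps_1\overline{\chi}_1$ on
$p$-singular elements and $0$ elsewhere. Finally, for class functions on a finite
group $X$, put
$$Z_X(w;a_1,\dots,a_n)=\frac1{|X|}\sum_{g_0g_1\cdots g_n=1}
w(g_0)a_1(g_1)\cdots a_n(g_n).$$

\begin{lemma}\label{frob}
If $a_1,\dots,a_n\in R$, then
$$Z_G(w_b;a_1,\dots,a_n)=\frac{p-1}{pe|G|}\,
\tr_b\bigl(\omega_b(a_1)\cdots\omega_b(a_n)\bigr).$$
If $f_j$ is a class function on $N$ supported on $N_{h_j}$, where $0<h_j<m$ and
$m$ divides $\sum h_j$, then
$$Z_N(w_b;f_1,\dots,f_n)=\frac{(p-1)\,d\,\psi(1)}{p|N|}\,
\Lambda_b(f_1)\cdots\Lambda_b(f_n).$$
\end{lemma}

\begin{proof}
Frobenius's formula says that
$$Z_G(w_b;a_1,\dots,a_n)=\frac1{|G|^2}\sum_\chi\chi(1)
\Bigl(\sum_{g}w_b(g)\chi(g)\Bigr)\prod_j\sum_g\frac{a_j(g)\chi(g)}{\chi(1)}.$$
Each $p$-singular element lies in exactly one conjugate of $C$. Hence by (B2), for
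$i\ge1$,
\begin{equation}\label{singular}
\sum_gw_b(g)\chi_i(g)=\eps_i|G:N|(p-1)\,d\,|C_0|=\eps_i\frac{(p-1)|G|}{pe}.
\end{equation}
The same holds, with $\eps_0$, for the sum of the exceptional characters. The
corresponding sums for other blocks vanish, by orthogonality in $C_0$. This proves
the first formula.

In the second, $g_0$ lies in $C$, and $w_b(g_0)=\Psi(g_1\cdots g_n)$ whenever $g_0$
is $p$-singular. As $g_1$ runs over a coset of $P$, the values of $f_1$ and $\Psi$
are unchanged, and $g_0$ is $p$-singular in exactly $p-1$ cases. So we may replace
$w_b(g_0)$ throughout by $(1-1/p)\Psi(g_1\cdots g_n)$. Now $\sum_gf_j(g)g$ acts as
the scalar $\Lambda_b(f_j)$ in the representation affording $\Psi$, and
$\Psi(1)=d\psi(1)$.
\end{proof}

\begin{lemma}\label{coset}
Let $0<h<m$. The restrictions to $N_h$ of those $\Psi_b$ with $d_b\mid h$ form an
orthogonal basis of the $N$-invariant functions on $N_h$, and
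$\sum_{\theta\in N_h}|\Psi_b(\theta)|^2=d_b|C|$ for these $b$.
\end{lemma}

\begin{proof}
Such functions are constant on cosets of $P$, so are spanned by the restrictions
of all the $\Psi_b$. The product of $\Psi$ with the characteristic function of $N_h$
is $m^{-1}\sum_\lambda\overline{\lambda(N_h)}\,\lambda\Psi$, summed over the
linear characters of $N/C$. We have $\lambda\Psi=\Psi$ exactly when $\lambda^d=1$.
Hence this sum vanishes unless $d\mid h$. If $d\mid h$, it is a combination of the
$e$ characters over $\psi$ with coefficients of modulus $1/e$, so the sum of the
squares of its absolute values is $|N|/e=d|C|$.
\end{proof}

\section{Tails}
A $G$-cover means a Galois algebra with group $G$ over a field, or the
corresponding cover of curves. It need not be connected. Thus it is given by a
continuous homomorphism from a Galois group to $G$, up to conjugacy, and its
automorphism group is the centralizer of the image.

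Let $\pi$ be the Galois group of the maximal extension of $k(z)$ which is unramified
outside $\{0,\infty\}$ and tame at $0$. Let $\pi^w$ be the subgroup fixing all
$z^{1/n}$ with $p\nmid n$. Let $I$ be the absolute Galois group of $k((1/z))$, with
wild subgroup $I^w$, and fix a map $I\to\pi$ defining an inertia group at $\infty$.
Choose topological generators $\gamma$ of a complement to $I^w$ in $I$, and
$\gamma_0$ of an inertia group at $0$, both multiplying each $z^{1/n}$ by $\zeta_n$.
Then $\pi=\pi^w\rtimes\overline{\langle\gamma\rangle}$.

A \emph{tail} is a homomorphism $\rho:\pi\to G$ with $\rho(I^w)\ne1$. Its
\emph{monodromy} is the $p$-regular class of $\rho(\gamma_0)$. Its \emph{slope} is
the positive jump of the ramification filtration of $\rho(I)$ in the upper
numbering.

Let $0<h<m$ and $c\in k^\times$. The equation $y^p-y=cz^{h/m}$ defines a homomorphism
$\alpha:\pi^w\to\FF_p$ by $\alpha(x)=x(y)-y$, and
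$\alpha(\gamma^{-1}x\gamma)=\zeta_m^h\alpha(x)$. So for each $\theta\in N_h$ there is
a tail $\kappa_{\theta,c}$, of slope $h/m$, given by
$$\kappa_{\theta,c}(x)=t^{\alpha(x)}\quad(x\in\pi^w),\qquad
\kappa_{\theta,c}(\gamma)=\theta.$$
We call these tails and their conjugates \emph{special}; they are Katz--Gabber
covers. Their connected components are totally ramified at $\infty$. The element
$\kappa_{\theta,c}(\gamma_0)$ lies in $P\theta$, so is conjugate in $N$ to $\theta$.

\begin{lemma}\label{local}
Let $\rho$ be a tail of slope less than $1$, with $\rho(I^w)=P$. Then
$\rho|_I=\kappa_{\theta,c}|_I$ for some $\theta\in N\setminus C$ and $c\in k^\times$.
If $\rho(\pi)\le N$, then $\rho=\kappa_{\theta,c}$.
\end{lemma}

\begin{proof}
Put $\theta=\rho(\gamma)\in N_h$, $n=o(\theta)$ and $Z=z^{1/n}$. Over $k((1/Z))$ the
homomorphism $\rho$ takes values in $P$. It is therefore given by an equation
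$y^p-y=F(Z)$, for a unique polynomial $F$ having no term of degree divisible by $p$.
Conjugating by $\gamma$ gives $F(\zeta_nZ)=\zeta_m^hF(Z)$, so every exponent in $F$
is congruent to $hn/m$ modulo $n$. The slope is $(\deg F)/n<1$. Hence $h\ne0$ and
$F=cZ^{hn/m}$, which proves the first statement.

If $\rho(\pi)\le N$, the induced map to the $p'$-group $N/P$ is tame at both points,
so $\rho(\pi^w)=P$. The two homomorphisms $\rho$ and $\kappa_{\theta,c}$ then give
$P$-covers of the $Z$-line which are unramified away from $\infty$ and agree at
$\infty$. Their difference is unramified everywhere, so is trivial.
\end{proof}

Every tail has a conjugate with $\rho(I^w)=P$. So a tail of slope less than $1$
determines an $N$-class of elements $\theta$, which we call its \emph{type}. Define
$$\nu(\theta,g)=\bigl|\{\rho:\pi\to G\ :\ \rho|_I=\kappa_{\theta,c}|_I,\
\rho(\gamma_0)\in g^G\}\bigr|.$$
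This is the number of isomorphism classes of covers with monodromy $g$, equipped
with an isomorphism over $k((1/z))$ to the cover $\kappa_{\theta,c}$. It does not
depend on $c$, since the substitution $z\mapsto\beta z$ multiplies $c$ by
$\beta^{h/m}$ and preserves types and monodromy. Conjugation by $N$ multiplies $c$
by an element of $\FF_p^\times$, so $\nu(\theta,g)$ depends only on the $N$-class of
$\theta$. We shall see in Section~\ref{exchange} that it is finite.

\section{The reduction of a cover}
Let $\overline K$ be an algebraic closure of the field of fractions of the Witt
ring $W(k)$. Lift the $\zeta_n$ to a compatible system of all roots of unity in
$\overline K$; this fixes generators of inertia groups. Choose
$x_1,\dots,x_n\in W(k)$ with distinct residues. Let $\cH$ be the set of isomorphism
classes of $G$-covers $f$ of the $x$-line over $\overline K$ which are unramified
outside $\{\infty,x_1,\dots,x_n\}$, and have $p$-singular monodromy $g_0(f)$ at
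$\infty$ and $p$-regular monodromy $g_j(f)$ at each $x_j$. By Riemann's existence
theorem, $\cH$ is the finite set of conjugacy classes of such tuples
$(g_0,\dots,g_n)$ with product $1$, and for $a_j\in R$
\begin{equation}\label{riemann}
Z_G(w_b;a_1,\dots,a_n)=\sum_{f\in\cH}\frac{w_b(g_0(f))\prod_ja_j(g_j(f))}{|\Aut f|}.
\end{equation}

We work over a sufficiently large finite extension $K$ of the field of fractions of
$W(k)$, with valuation ring $\cO$. Consider a disc $D=\{|z|\le1\}$, where
$z=(x-x_j)/\beta$ and $0<|\beta|<1$. Put $M=|G|/p$. Call $f$ \emph{good} on $D$ if
its pull-back along $z=Z^M$ extends to a finite \'etale cover of the spectrum of
$\cO\langle Z\rangle$, the $p$-adic completion of $\cO[Z]$. By Hensel's lemma,
$\mu_M$-equivariant finite \'etale covers of $\cO\langle Z\rangle$ are equivalent to
those of $k[Z]$. Hence good $G$-covers of $D$ are equivalent, by reduction, to the
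$G$-covers given by homomorphisms $\pi\to G$. This equivalence preserves the
monodromy at $z=0$.

If $f$ is good on $D$ and its reduction is a tail, we call this the \emph{tail of
$f$ at $x_j$}. On every smaller disc about $x_j$ the pull-back of $f$ is then
trivial, so $f$ has at most one tail at $x_j$. If it has a tail of slope $h/m<1$, we
put $h_j(f)=h$ and denote the type by $\theta_j(f)$. Otherwise we put $h_j(f)=m$.

We use the following results of Raynaud \cite{Raynaud}, in the form given in
\cite[\S\S1.2, 1.4]{Wewers} and \cite[\S2 and Theorem 3.14]{Obus}; see also
\cite[\S3.3]{Obus2}. Let $Y$ be a connected component of a cover in $\cH$. It has
at least three branch points, and $p$ divides the order of its group exactly once.
Let $\overline Y\to\overline X$ be its stable reduction, with the ramification
points marked. Then $\overline Y$ is connected, and $\overline X$ is a tree of
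projective lines, rooted at the reduction of the $x$-line. We do not count the root
as a leaf.
\begin{itemize}
\item[(R1)] A component of $\overline Y$ has trivial generic inertia group if it lies
over a leaf, and generic inertia group of order $p$ otherwise. Two components of the
second kind which meet have the same generic inertia group.
\item[(R2)] Each $x_j$ which is a branch point specializes to a leaf of its own. The
other leaves are called new. The cover of a leaf is wildly ramified at the node, and
is unramified elsewhere, apart from tame ramification at the specialization of $x_j$.
\item[(R3)] Let $\sigma$ denote the slope at the node of a leaf. Then $\sigma>1$ for
every new leaf, and the sum of $1-\sigma$ over all leaves is $1$.
\end{itemize}
The last assertion is the vanishing cycles formula, in the case where exactly one
branch point has index divisible by $p$. The points specializing to the leaf of
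$x_j$, away from the node, form a disc on which $f$ is good, by Abhyankar's lemma.
Thus the cover of this leaf gives the tail of $f$ at $x_j$.

\begin{lemma}\label{inequality}
Every $f\in\cH$ satisfies $\sum_j(m-h_j(f))\ge m$. If equality holds, and $f$ has a
special tail at every $x_j$, then the group of $Y$ has a normal subgroup of order
$p$.
\end{lemma}

\begin{proof}
The leaf of $x_j$ satisfies $m-h_j(f)\ge m(1-\sigma)$. So the inequality follows
from (R3), and in the case of equality there are no new leaves. If moreover the
tails are special, each component of $\overline Y$ over a leaf meets the rest of
$\overline Y$ in a single point. The union of the remaining components is therefore
connected. By (R1) they all have the same generic inertia group, which is
consequently normal.
\end{proof}

\begin{lemma}\label{auxiliary}
Let $0<h_j<m$ and $\sum_j(m-h_j)=m$. The covers $f\in\cH$ which have a special tail
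of slope $h_j/m$ at each $x_j$ are precisely those represented by tuples
$(g_0,\dots,g_n)$ in $N$ with $g_j\in N_{h_j}$ for $j\ge1$. For such a tuple,
$\theta_j(f)$ is the $N$-class of $g_j$.
\end{lemma}

\begin{proof}
Suppose first that $f\in\cH$ is represented by any tuple in $N$. Its tails are then
given by homomorphisms to $N$. By Lemma~\ref{local}, a tail at $x_j$ of slope less
than $1$ is special, and its type is the $N$-class of $g_j$.

So if $g_j\in N_{h_j}$ for all $j$, then each $h_j(f)$ is $h_j$ or $m$. The
inequality of Lemma~\ref{inequality} forces $h_j(f)=h_j$ for all $j$. Conversely, if
$f$ has special tails of the given slopes, then Lemma~\ref{inequality} shows that it
is represented by a tuple in $N$, and the first paragraph gives $g_j\in N_{h_j}$.
\end{proof}

\section{Exchange of tails}\label{exchange}
For $a\in R$, define a class function $Ta$ on $N$, vanishing on $C$, by
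$$Ta(\theta)=\sum_{(g)}\nu(\theta,g)a(g)\qquad(\theta\in N\setminus C).$$

\begin{proposition}\label{swap}
The numbers $\nu(\theta,g)$ are finite. Fix $j$, and $h$ with $0<h<m$. Let $\Phi(f)$
be a function on $\cH$ which depends only on the monodromy classes and the tails of
$f$ at the points other than $x_j$. Then for $a\in R$
$$\sum_{h_j(f)=h}\frac{\Phi(f)\,a(g_j(f))}{|\Aut f|}
=\sideset{}{'}\sum_{h_j(f)=h}\frac{\Phi(f)\,Ta(\theta_j(f))}{|\Aut f|},$$
where the second sum is restricted to covers whose tail at $x_j$ is special.
\end{proposition}

\begin{proof}
It suffices to consider the covers whose tail at $x_j$ lies on a given disc $D$, with
coordinate $z$. Let $F_{\rm in}$ and $F_{\rm out}$ be the fields of fractions of
$\cO\langle z\rangle$ and $\cO[[1/z]]$. Let $F_\partial$ be the completion of
$F_{\rm out}$ at the prime generated by the maximal ideal of $\cO$. It contains
$F_{\rm in}$, and its residue field is $k((1/z))$. The patching theorem of Harbater
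and Hartmann \cite[\S5 and Theorem 7.1]{HH} says that $G$-covers of $K(z)$ are
equivalent to triples consisting of a $G$-cover of $F_{\rm in}$, a $G$-cover of
$F_{\rm out}$, and an isomorphism between them over $F_\partial$. We pass to the limit
over $K$.

Suppose that $f$ is good on $D$. Its inner part is equivalent to its reduction
$\rho$. Over $F_\partial$ it is unramified, with residue algebra given by $\rho|_I$.
Isomorphisms of unramified algebras correspond bijectively to isomorphisms of their
residue algebras. Thus $f$ is equivalent to its outer part $A$, together with the cover
$\rho$ and an isomorphism between $\rho|_I$ and the residue algebra of $A$ over
$F_\partial$.

The algebra $A$ determines the cover of the region $|z|>1$. This region contains
$\infty$ and the residue discs of the other $x_i$, so $A$ determines $\Phi(f)$. For
the same reason, if we keep $A$ and make any other choice of $\rho$ and the
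isomorphism, we again obtain a member of $\cH$.

Now fix $A$, with residue algebra $\kappa_{\theta,c}|_I$. Up to isomorphism, the
choices just described are the homomorphisms $\rho$ with
$\rho|_I=\kappa_{\theta,c}|_I$. The finite group $\Aut A$ acts on this set. Its orbits
are the covers $f\in\cH$ with outer part $A$, and the stabilizers are the groups
$\Aut f$. As $\cH$ is finite, so is $\nu(\theta,g)$. Every type $\theta$ occurs in
this way, by Lemma~\ref{auxiliary} applied to the triple
$(t^{-1},\theta,\theta^{-1}t)$.

It also follows that the sum of $a(g_j(f))/|\Aut f|$ over the covers with outer part
$A$ is $Ta(\theta)/|\Aut A|$. By Lemma~\ref{local}, exactly one of the homomorphisms
$\rho$ is special. So the sum of $1/|\Aut f|$ over those covers with a special tail at
$x_j$ is $1/|\Aut A|$. Summing over $A$ gives the result.
\end{proof}

\section{Transfer of structure constants}
Write $T_ha$ for the product of $Ta$ with the characteristic function of $N_h$.

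\begin{proposition}\label{transfer}
Let $a_1,\dots,a_n\in R$ and $1\le h_j\le m$, and suppose that $T_ha_j=0$ whenever
$0<h<h_j$. Let $b$ be a block of positive defect.
\begin{enumerate}
\item[(i)] If $\sum(m-h_j)<m$, then
$\tr_b\bigl(\omega_b(a_1)\cdots\omega_b(a_n)\bigr)=0$.
\item[(ii)] If $\sum(m-h_j)=m$, and every $h_j<m$, then
$$\tr_b\bigl(\omega_b(a_1)\cdots\omega_b(a_n)\bigr)
=|G:C|\,\psi(1)\prod_j\Lambda_b(T_{h_j}a_j).$$
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{swap}, the covers with $h_1(f)<h_1$ contribute zero to
\eqref{riemann}. Among the others, those with $h_2(f)<h_2$ contribute zero, since the
condition $h_1(f)\ge h_1$ can be included in $\Phi$. Continuing, we may restrict the
sum to covers with $h_j(f)\ge h_j$ for all $j$. By Lemma~\ref{inequality} there are
none in case (i), so (i) follows from Lemma~\ref{frob}.

In case (ii), Lemma~\ref{inequality} shows that these covers have $h_j(f)=h_j$ for
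all $j$. Apply Proposition~\ref{swap} at each point in turn. This restricts the sum to
covers with all tails special, and replaces $a_j(g_j(f))$ by $Ta_j(\theta_j(f))$.
These are the covers described in Lemma~\ref{auxiliary}. Each of their tuples in $N$
generates a group containing $P$, so an element of $G$ which conjugates one such tuple
to another lies in $N$. Therefore
$$Z_G(w_b;a_1,\dots,a_n)=Z_N(w_b;T_{h_1}a_1,\dots,T_{h_n}a_n).$$
Now use Lemma~\ref{frob} and the equation $de=m$.
\end{proof}

\section{The number of tails}

\begin{proposition}\label{onto}
The map $T$ sends $R$ onto the space of class functions on $N$ which vanish on $C$.
Its kernel consists of those $a$ for which every vector $\omega_b(a)$ is constant. In
particular, $T\chi=0$ for every irreducible character $\chi$ of defect zero.
\end{proposition}

\begin{proof}
Let $R_0$ be the space of those $a$ for which every $\omega_b(a)$ is constant. Since
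$R$ maps onto $\bigoplus_b\ker\tr_b$, the codimension of $R_0$ is $\sum_b(e_b-1)$.

Suppose that $Ta=0$. Proposition~\ref{transfer}(i), with $h_1=m$ and $h_2=1$, gives
$\tr_b(\omega_b(a)\omega_b(a'))=0$ for all $a'\in R$. The bilinear form
$\tr_b(\alpha\alpha')$ is non-degenerate, and $\omega_b(R)=\ker\tr_b$ is the orthogonal
complement of the constants. Hence $\omega_b(a)$ is constant. Thus
$\ker T\subseteq R_0$, and $T$ has rank at least $\sum_b(e_b-1)$.

On the other hand, the class functions on $N$ which vanish on $C$ are the class
functions on $N/P$ which vanish on $C/P$. The group $N/P$ has $\sum_be_b$ irreducible
characters, and their restrictions to $C/P$ span a space of dimension $\sum_b1$. So
the target of $T$ has dimension $\sum_b(e_b-1)$. It follows that $T$ is onto and
$\ker T=R_0$. Finally, a character $\chi$ of defect zero lies in $R$, and
$\omega_b(\chi)=0$ by orthogonality.
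\end{proof}

\begin{proposition}\label{formula}
For each block $b$ with $e\ge2$ there are complex numbers $u_0,\dots,u_e$ such that
\begin{equation}\label{product}
\eps_i\chi_i(1)\prod_{j\ne i}(u_i-u_j)=|G:C|\,\psi(1)\qquad(0\le i\le e)
\end{equation}
and such that the following holds. Let $\theta\in N_h$ with $0<h<m$, and let $g$ be a
$p$-regular class which is not the monodromy of any tail of slope less than $h/m$.
Then
$$\nu(\theta,g)=\frac1{|C_G(g)|}\sum_{b\,:\,d_b\mid h}\overline{\Psi_b(\theta)}\,
\sum_{i=0}^{e_b}\eps_i\,u_i^{h/d_b}\chi_i(g),$$
where the terms of the inner sum belong to $b$. Both statements remain true if a
constant is added to all the numbers $u_i$ of a block.
\end{proposition}

\begin{proof}
By Lemma~\ref{coset} and Proposition~\ref{onto}, we can choose $a\in R$ such that $Ta$
is supported on $N_{m-d}$ and $\Lambda_b(Ta)=1$. Put $u=\omega_b(a)$. Adding to $a$ a
multiple of the characteristic function of the identity adds a constant to $u$, and
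does not change $Ta$.

Apply Proposition~\ref{transfer} to $n$ copies of $a$, with every $h_j=m-d$. Together
with (B1), which covers $n=0$, this gives
$$\tr_b(u^n)=0\quad(0\le n<e),\qquad \tr_b(u^e)=|G:C|\,\psi(1).$$
Taking the trace of the monic polynomial $\prod_{j\ne i}(u-u_j)$ in $u$, we obtain
\eqref{product}.

Now suppose that $d\mid h$, so that $e\ge2$. Apply Proposition~\ref{transfer}(ii) to
$h/d$ copies of $a$ and the characteristic function of $g^G$, taking $h_j=h$ for the
latter. We obtain
$$\frac{|G|}{|C_G(g)|}\sum_i\eps_iu_i^{h/d}\chi_i(g)
=\frac{|G|}{d|C|}\sum_{\theta\in N_h}\nu(\theta,g)\Psi_b(\theta).$$
By Lemma~\ref{coset}, the right-hand side is $|G|$ times the coefficient of
$\overline{\Psi}_b$ in the function $\theta\mapsto\nu(\theta,g)$ on $N_h$.
\end{proof}

\section{Proof of the theorems}\label{proofs}
Let $\rho$ be a tail of slope $\sigma<1$ with $\rho|_I=\kappa_{\theta,c}|_I$ and with
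monodromy $g$. Let $H=\rho(\pi)$, and let $Y$ be the corresponding connected cover of
the projective line. The different at a point over $\infty$ has exponent
$p\,o(\theta)-1+(p-1)\sigma\,o(\theta)$. So the Riemann--Hurwitz formula reads
\begin{equation}\label{genus}
\frac{2\,\mathrm{genus}(Y)-2}{|H|}=\frac{(p-1)\sigma}{p}-\frac1{p\,o(\theta)}-\frac1{o(g)}.
\end{equation}
Suppose that the right-hand side is negative. Then $Y$ has genus $0$, and $H$ embeds
in $\PGL_2(k)$. Since $p\ge5$ and $p^2\nmid|H|$, Dickson's theorem
\cite[II.8.27]{Huppert} leaves two possibilities.
\begin{enumerate}
\item[(a)] $P$ is normal in $H$. Then $\rho=\kappa_{\theta,c}$ by Lemma~\ref{local},
and $g$ is conjugate to $\theta$.
\item[(b)] $H$ is isomorphic to $\PSL_2(p)$ or $\PGL_2(p)$. As $P$ fixes a unique point
of $Y$, the inertia group $P\langle\theta\rangle$ is $N_H(P)$, so
$|H|=p(p+1)\,o(\theta)$.
\end{enumerate}

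\begin{proof}[Proof of Theorem~\ref{linear}]
Let $B=P{:}\langle\theta\rangle$ be as in the introduction. Choose the roots of unity
so that $\theta\in N_{m/r}$, and put $\nu(g)=\nu(\theta,g)$. Statement (ii) is
contained in Proposition~\ref{onto}.

Here $\sigma=1/r$ and $o(\theta)=r$. Since $s=r(p+1)/(p-1)$, the right-hand side of
\eqref{genus} equals
$$\frac1s-\frac1{o(g)}-\frac2{p(p+1)r}.$$
If $o(g)\le s$ this is negative, so (a) or (b) holds. In case (b) we have $H\cong L$,
and \eqref{genus} gives $o(g)=s$. As $r<s$, this proves (i). It also shows that every
tail counted in (iii) has as its image a copy of $L$ containing $B$.

It remains to show that each such copy $H$ is the image of exactly one of these tails.
Apply what we have proved to the group $H$ in place of $G$, with the same homomorphism
$\kappa_{\theta,c}$. Every $p$-regular element of $H$ has order at most $s$. So the
tails $\pi\to H$ with the given restriction to $I$ are $\kappa_{\theta,c}$ and a
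number $l$ of surjections with monodromy of order $s$. The Steinberg character of $H$
has degree $p$, value $1$ on $\theta$, and value $-1$ on elements of order $s$. Hence
(ii) gives $1-l=0$.
\end{proof}

\begin{theorem}\label{general}
Let $G$ and $B=P{:}\langle\theta\rangle$ be as in the introduction, with no assumption
on $C_G(P)$. Put $h=m/r$, and choose the roots of unity so that $\theta\in N_h$. Then,
with the numbers $u_i$ of Proposition~\ref{formula},
$$n(B)=\sum_{(g),\ o(g)=s}\frac1{|C_G(g)|}\sum_{b\,:\,d_b\mid h}
\overline{\Psi_b(\theta)}\,\sum_{i=0}^{e_b}\eps_i\,u_i^{h/d_b}\chi_i(g).$$
\end{theorem}

\begin{proof}
By Theorem~\ref{linear}(iii) and Proposition~\ref{formula}, we need only show that no
tail of slope less than $h/m$ has monodromy of order $s$. If $h=1$ there are no tails
of such a slope. Otherwise $h=2$, $m=p-1$ and $s=(p+1)/2$. A tail of smaller slope has
$\sigma=1/(p-1)$, and its type has order divisible by $p-1$. If its monodromy has
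order $s$, the right-hand side of \eqref{genus} is less than $1/p-2/(p+1)<0$. Case (a)
is impossible, because $s<p-1$. In case (b) the type has order $p-1$, and
\eqref{genus} shows that the monodromy has order $p+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
If $C=P$, the only block of positive defect is the principal block $b$, with $d=1$, and
we may take $\Psi=1$. Then \eqref{count} and \eqref{degrees} are
Theorem~\ref{general} and \eqref{product}. An element $\theta_1\in N_1$ has order $m$,
so $\nu_1(g)=\nu(\theta_1,g)$ satisfies Theorem~\ref{linear} for the Frobenius group
$N$. By Proposition~\ref{formula},
$$|C_G(g)|\,\nu_1(g)=\sum_{j=0}^m\eps_ju_j\chi_j(g)$$
for all $p$-regular $g$. We may replace $\chi_0$ here by the mean of the exceptional
characters. Take the inner product of the right-hand side with $\chi_i$, where
$i\ge1$, and use \eqref{singular} to remove the $p$-singular elements. This gives
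$$\sum_{(g)}\nu_1(g)\overline{\chi_i(g)}
=\eps_iu_i-\frac{\eps_i}{p}\Bigl(u_0+\frac{p-1}m\sum_{j=1}^mu_j\Bigr).$$
After adding a suitable constant to $u$, the bracket vanishes, and the $u_i$ are as
stated.

For the last assertion, take any solution of \eqref{degrees} and translate it so that
$u_0=0$. By Lagrange interpolation, $\tr_b(u^n)=0$ for $1\le n<m$ and
$\tr_b(u^m)=|G|/p$. If these equations had infinitely many solutions, they would have
a solution at infinity. This is a vector $u\ne0$ with $u_0=0$ and $\tr_b(u^n)=0$ for
$1\le n\le m$. By Vandermonde's determinant, the sum of $\eps_i\chi_i(1)$ over the
indices at which $u$ takes a given non-zero value would be $0$. This is impossible,
since $\eps_i\chi_i(1)\equiv1\pmod p$ for $i\ge1$, and $m<p$.
\end{proof}

In the Monster, the Sylow normalizers for $p=59$ and $71$ are $59{:}29$ and $71{:}35$.
As a corollary, the numbers of conjugacy classes of subgroups $\PSL_2(59)$ and
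$\PSL_2(71)$ are the totals $\nu_{(30)}$ and $\nu_{(36)}$ for the corresponding
functions of Theorem~\ref{linear}. Likewise $\PSL_2(41)$ is counted by
Theorem~\ref{closed}, and $\PGL_2(19)$ and $\PGL_2(29)$ by Theorem~\ref{general}.

\end{document}
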